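\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The surface chemistry of metal-adsorbate bonds: \\
exact rules and their application to O:Rh(110)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present an analytical study of chemisorption in the Newns-Anderson model. We prove that one site binds every adsorbate at least as strongly as another if and only if a response function of the clean surface is at least as large there at every energy. The result holds for any band structure, coupling strength and electron correlation on the adsorbate. It follows that the band narrowing at a low coordinated atom favours bonding at every filling, even when it lowers the band centre. We also obtain the exact range of chemisorption energies compatible with a given filling, centre and width, and both ends are attained by explicit two-level bands. For one-electron adsorbates which share a metal orbital we derive optimal bounds on the interaction, and show that for the standard band shapes it changes sign exactly twice with the filling. With the published parameters for O:Rh(110), the proposed oxygen-oxygen attraction is the largest that any band allows, while band narrowing supplies at most about a quarter of the gain in bond energy on the missing-row surface.
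\end{abstract}

\maketitle

\section{Introduction}

The activity of a metal catalyst depends on small differences between the bonds that an adsorbate makes at different sites, and one would like to predict these differences from the clean surface. Stokbro and Baroni \cite{SB} extracted two rules of this kind from their density-functional study of O:Rh(110). Oxygen binds more strongly to metal atoms of low coordination, and two oxygen atoms which share a metal orbital repel or attract according to the band filling. Their argument replaces the metal band by a single level. In this paper we determine what is exactly true when that approximation is removed.

The usual framework is the Newns-Anderson model \cite{Newns}, with the $d$-band centre as the measure of reactivity \cite{HN,Kitchin}. This measure has exceptions \cite{XinLinic}. It has been refined by using the band width \cite{Vojvodic}, the upper band edge \cite{Xin14} and coordination numbers \cite{MaXin}. Other approaches use perturbation theory \cite{Basilevsky} or the states near the Fermi level \cite{Wilke,Huang}. To our knowledge none of these descriptors has been proved to rank sites correctly for general bands and strong coupling, and first-principles hybridization functions are far from the simple shapes usually assumed \cite{KoLee}. The indirect interaction between adsorbates has been calculated for many model substrates \cite{Grimley,ES,Inoglu}. Moment theorems give a minimum number of sign changes with filling \cite{Moments}, and sign rules are known for substrates with chiral symmetry \cite{Jiang}.

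Our main result is a necessary and sufficient condition for one site to be more reactive than another. If a site is preferred by every weakly coupled, non-interacting orbital, then it is preferred by every adsorbate, however strongly bound or correlated. From this we derive the coordination rule, and the best possible bounds on the chemisorption energy in terms of the filling, centre and width of the band. We then treat the size and the sign of the shared-orbital interaction. These are exact statements about the model, and we report no new density-functional calculations.

Section~\ref{sec:model} defines the model, and Section~\ref{sec:clean} proves the comparison rule. Section~\ref{sec:covered} deals with coordination, band shape and shared orbitals. The results are applied to O:Rh(110) in Section~\ref{sec:Rh} and summarized in Section~\ref{sec:concl}.

\section{Technical details and definition of the model}\label{sec:model}

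We measure energies from the Fermi level and write $f(\epsilon)=1/(e^{\epsilon/T}+1)$. The metal has an arbitrary one-electron Hamiltonian $K=\sum_k\epsilon_kc_k^\dagger c_k$, where $k$ includes the spin. A site is a finite set of orthonormal metal orbitals $d_i=\sum_ku_{ki}^*c_k$. Its projected density of states (PDOS) and its filling are the matrices
\begin{equation}
\rho_{ij}(\epsilon)=\sum_ku_{ki}^*u_{kj}\,\delta(\epsilon-\epsilon_k),
\qquad n=\int f(\epsilon)\rho(\epsilon)\,d\epsilon .
\end{equation}

An adsorbate consists of finitely many further orbitals with Hamiltonian $H_a$, and a coupling $W$ which acts on these orbitals and on the $d_i$. We only require that $H_a$ and $W$ be Hermitian and conserve the number of electrons. They may contain hopping of any strength, Coulomb and exchange terms, and adsorbate-induced shifts of the metal levels. A finite overlayer counts as a single adsorbate. The chemisorption energy is
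\begin{equation}
B=\Omega(K+H_a)-\Omega(K+H_a+W),\qquad \Omega(H)=-T\ln{\rm Tr}\,e^{-H/T},
\end{equation}
so that a larger $B$ means a stronger bond.

When two sites are compared, the second is marked by a prime and, as in the $d$-band model, $H_a$ and $W$ are kept fixed. An overlap repulsion that depends only on the coupling then cancels. We first take finite metals and $T>0$. The limits of infinite size and zero temperature are treated in the Appendix.

\section{The clean surface}\label{sec:clean}

We define the {\it reactivity function} of a site by
\begin{equation}
R(E)=\int\kappa(E,\epsilon)\rho(\epsilon)\,d\epsilon,\qquad
\kappa(E,\epsilon)=\frac{f(E)-f(\epsilon)}{\epsilon-E}>0 .
\end{equation}
This is the familiar second-order energy gain of a level at $E$, per unit squared coupling. Our main result is the following comparison rule.

{\it The inequality $B'\ge B$ holds for every adsorbate if and only if $R'(E)-R(E)$ is positive semidefinite for every real $E$.}

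To prove it we move the adsorbate continuously from one site to the other. The interpolation is modelled on the comparison inequalities for Gaussian random variables \cite{Slepian}, and the response of an impurity to a small change of its bath is a standard tool \cite{DMFT}. We place the two metals side by side and introduce the orthonormal orbitals
\begin{equation}
d_i(\theta)=d_i\cos\theta+d_i'\sin\theta,\qquad
e_i(\theta)=-d_i\sin\theta+d_i'\cos\theta .
\end{equation}
Let $W_\theta$ be $W$ with $d_i$ replaced by $d_i(\theta)$, and let $H=K+K'+H_a+W_\theta$. The corresponding chemisorption energy is $B$ at $\theta=0$ and $B'$ at $\theta=\pi/2$. In the rest of the proof $k$ runs over the states of both metals, and $d_i$, $e_i$ and $u_{ki}$ are taken at the angle $\theta$. Then $e_j=\sum_k\dot u_{kj}^*c_k$, where the dot denotes $d/d\theta$, and
\begin{equation}
\sum_k\dot u_{kj}^*u_{ki}\,\delta(\epsilon-\epsilon_k)
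=\sin\theta\cos\theta\,[\rho'(\epsilon)-\rho(\epsilon)]_{ji}. \label{eq:cross}
\end{equation}

The rotation is generated by $\Lambda=\sum_i(e_i^\dagger d_i-d_i^\dagger e_i)$, and $W_\theta$ commutes with the $e_i$. With $J_i=[d_i,W_\theta]$ we therefore have $\dot W_\theta=[\Lambda,W_\theta]=\sum_j(e_j^\dagger J_j+J_j^\dagger e_j)$, and the Hellmann-Feynman theorem gives
\begin{equation}
\dot\Omega=2\re\sum_j\langle J_j^\dagger e_j\rangle . \label{eq:HF}
\end{equation}

We evaluate this average in the exact eigenstates $|r\rangle$ of $H$, with energies $E_r$ and Gibbs probabilities $P_r$. For two operators $X$ and $Y$ let
\begin{equation}
A_{XY}(E)=\sum_{r,t}(P_r+P_t)\langle r|X|t\rangle\langle t|Y^\dagger|r\rangle\,
\delta(E-E_t+E_r).
\end{equation}
This definition implies $\int A_{XY}\,dE=\langle\{X,Y^\dagger\}\rangle$, $\int fA_{XY}\,dE=\langle Y^\dagger X\rangle$ and $A_{[X,H],Y}=EA_{XY}$. It also shows that the matrix $\tau_{ij}(E)=A_{J_iJ_j}(E)$ is positive semidefinite.

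The operator $c_k-\sum_iu_{ki}d_i$ is orthogonal to all orbitals in $W_\theta$, so it commutes with $W_\theta$ and anticommutes with $J_j^\dagger$. Thus $[c_k,H]=\epsilon_kc_k+\sum_iu_{ki}J_i$, and with $C_{ij}=\langle\{d_i,J_j^\dagger\}\rangle$ we obtain
\begin{equation}
(E-\epsilon_k)A_{c_kJ_j}(E)=\sum_iu_{ki}\tau_{ij}(E),\qquad
\int A_{c_kJ_j}\,dE=\sum_iu_{ki}C_{ij}.
\end{equation}
The identity $f(E)=f(\epsilon_k)-(E-\epsilon_k)\kappa(E,\epsilon_k)$, which also holds at $E=\epsilon_k$, now gives
\begin{equation}
\langle J_j^\dagger c_k\rangle=\sum_iu_{ki}\Big[f(\epsilon_k)C_{ij}
-\int\kappa(E,\epsilon_k)\tau_{ij}(E)\,dE\Big].
\end{equation}
We insert this in Eq.~(\ref{eq:HF}), use Eq.~(\ref{eq:cross}) and integrate over $\theta$:
\begin{equation}
B'-B=\int_0^{\pi/2}\!d\theta\,\sin2\theta\,
\Big\{\int\tr\big[(R'-R)\,\tau_\theta\big]\,dE-\re\tr\big[(n'-n)\,C_\theta\big]\Big\}.
\label{eq:main}
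\end{equation}
This formula is exact. In particular, $B$ depends on the metal only through $\rho$.

Suppose that $R'\ge R$ at all energies. Since $|E|R(E)$ tends to $n$ for $E\to+\infty$ and to $1-n$ for $E\to-\infty$, we have both $n'\ge n$ and $n'\le n$. The last term of Eq.~(\ref{eq:main}) therefore vanishes. The first term is the trace of a product of two positive semidefinite matrices, and so $B'\ge B$.

For the converse we take $H_a=Ea^\dagger a$ and $W=\lambda\sum_i(v_id_i^\dagger a+{\rm H.c.})$, with $v$ a unit vector. Then $C=0$ and $\tau_{ij}=\lambda^2v_iv_j^*A_{aa}$, where $A_{aa}$ has unit weight and second moment $\lambda^2$ about $E$. Equation~(\ref{eq:main}) becomes
\begin{equation}
B'-B=\lambda^2\,v^\dagger[R'(E)-R(E)]\,v+O(\lambda^3). \label{eq:weak}
\end{equation}
A negative eigenvalue of $R'(E)-R(E)$ thus yields an adsorbate with $B'<B$, which completes the proof.

The proof shows that two sites with different fillings can never be ranked for all adsorbates, since each is preferred by some test orbital. Exceptions to any ranking based on the clean surface are then unavoidable.

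For pure hopping, $W=\sum_{kj}(u_{kj}c_k^\dagger a_j+{\rm H.c.})$, the calculation goes through with $J_j=a_j$ and $C=0$, and the $u_{kj}$ need not be normalized. The rule then holds with $\rho$ replaced by the hybridization matrix, and covers sites with different coupling strengths.

At $T=0$ we will use the transforms of the empty and the occupied parts of the PDOS,
\begin{equation}
S_+(\omega)=\int_{\rm empty}\frac{\rho(\epsilon)\,d\epsilon}{\omega+|\epsilon|},\qquad
S_-(\omega)=\int_{\rm occ}\frac{\rho(\epsilon)\,d\epsilon}{\omega+|\epsilon|}.
\end{equation}
The weight of a level lying exactly at the Fermi energy may be divided between the two parts in any way. In the Appendix we deduce from Eq.~(\ref{eq:main}) that
\begin{equation}
S_\pm'(\omega)\ge S_\pm(\omega)\ \text{ for all }\omega>0
\quad\Longrightarrow\quad B'\ge B\qquad(T=0). \label{eq:zeroT}
\end{equation}

\section{The adsorbate-covered surface}\label{sec:covered}

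In this section the site is one metal orbital with the same scalar PDOS for both spins. The first three subsections hold for every adsorbate, and they apply orbital by orbital whenever the matrix $\rho$ is diagonal. The last two concern one-electron adsorbates.

\subsection{Low coordination: the narrowed band}\label{ssec:narrow}

Let ${\cal N}(\epsilon)$ be the integrated PDOS. {\it If two sites have the same filling, and ${\cal N}'-{\cal N}$ is non-positive below some energy $\epsilon_0$ and non-negative above it, then $B'\ge B$ for every adsorbate.} This gives an exact form to the qualitative argument that states close to the Fermi level contribute most to bonding \cite{Huang}.

The reason is that $\kappa$ is a concave function of the occupation $q=f(\epsilon)$. From $\epsilon=T\ln[(1-q)/q]$ we find, with $q_t=(1-t)q+tf(E)$,
\begin{equation}
T\kappa=\Big[\int_0^1\frac{dt}{q_t(1-q_t)}\Big]^{-1}
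=\min_{\int w\,dt=1}\int_0^1w(t)^2\,q_t(1-q_t)\,dt .
\end{equation}
The second equality is the Cauchy-Schwarz inequality, and a minimum of concave functions is concave. We can now use the crossing argument of Karlin and Novikoff \cite{KN}. Let $\ell(q)$ be the tangent to $\kappa$ at $q=f(\epsilon_0)$. The bounded function $h(\epsilon)=\kappa(E,\epsilon)-\ell(f(\epsilon))$ increases below $\epsilon_0$ and decreases above it. Since the fillings are equal, $\ell$ has the same average on both sites, and
\begin{equation}
R'(E)-R(E)=\int h\,(\rho'-\rho)\,d\epsilon=-\int({\cal N}'-{\cal N})\,dh\ge0 .
\end{equation}

In Ref.~\cite{SB} the band of an atom with coordination $N$ has a width proportional to $\sqrt N$, and it shifts so as to keep its filling. This is the map $\epsilon\to\epsilon_0+s(\epsilon-\epsilon_0)$ with $s=\sqrt{N'/N}<1$, which satisfies the crossing condition. The coordination rule therefore holds for every band shape, filling, temperature and adsorbate.

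At $T=0$, where $\epsilon_0=0$, a direct argument gives more. We measure $K$ from its ground-state energy, so that $K\ge0$, and narrowing replaces $K$ by $sK$. By the variational principle $B(s)$ is a maximum of non-increasing linear functions of $s$. It is therefore non-increasing and convex, and
\begin{equation}
0\le B(s)-B(1)\le(1-s)\,[B(0)-B(1)] . \label{eq:gain}
\end{equation}

When the band centre lies above the Fermi level, narrowing moves it down, and the band-centre rule predicts a weaker bond. The model never gives a weaker bond in this situation. The weakening calculated for early transition metals under tensile strain \cite{Schnur} must therefore involve something besides narrowing, such as a change of band shape, filling, coupling or adsorbate level.

\subsection{Low coordination: the neutral surface atom}\label{ssec:atom}

Removing neighbours changes the shape of the PDOS as well as its width. We therefore also consider an atom with $N$ of the $N_b$ bulk neighbours, attached to a bulk with the semi-elliptical band $\rho_b(E)=\sqrt{4-E^2}/2\pi$. Here energies are measured from the bulk band centre in units of the bulk rms width. The Green function of the atom is
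\begin{equation}
G(z)=\frac1{z-\epsilon_s-y\,g(z)},\qquad
g(z)=\frac{z-\sqrt{z^2-4}}2,\qquad 0<y=\frac N{N_b}\le1, \label{eq:atom}
\end{equation}
and its level $\epsilon_s$ is fixed by requiring the bulk filling. {\it For every Fermi level, every $T>0$ and every adsorbate, $B$ is a non-increasing function of $N$.}

Inside the band the PDOS is $\rho=y\rho_b/Q$, with
\begin{equation}
Q(E)=(1-y)E^2-(2-y)\epsilon_sE+\epsilon_s^2+y^2 ,
\end{equation}
and there is no split-off state when $|\epsilon_s|\le2-y$. We first show that the neutral atom lies in this range. At $\epsilon_s=-(2-y)$ we have $dQ/dE\ge y^2$ throughout the band. Then $\rho/\rho_b$ is decreasing, and the filling exceeds the bulk value. At $\epsilon_s=2-y$ the opposite holds. The filling decreases with $\epsilon_s$, because $\Omega$ is concave in $\epsilon_s$, so the neutral level lies between these two values.

For $y'<y$ the difference $\rho'-\rho$ has the sign of $Q/y-Q'/y'$. This is a parabola with negative leading coefficient $1/y-1/y'$. Thus $\rho'-\rho$ is positive on one interval and non-positive elsewhere, and the crossing condition of Section~\ref{ssec:narrow} is satisfied.

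\subsection{Bands with given filling, centre and width}\label{ssec:range}

We now ask how well the usual descriptors determine the chemisorption energy at $T=0$. Let the PDOS have filling $0<n<1$, centre $\epsilon_d\ne0$ and rms width $\sigma>0$. With $M=\sigma^2+\epsilon_d^2$ we define
\begin{align}
\rho_{\min}&=n\,\delta\Big(\epsilon-\epsilon_d+\sigma\sqrt{\tfrac{1-n}n}\Big)
+(1-n)\,\delta\Big(\epsilon-\epsilon_d-\sigma\sqrt{\tfrac n{1-n}}\Big),\\
\rho_{\max}&=\frac{\sigma^2}M\,\delta(\epsilon)
+\frac{\epsilon_d^2}M\,\delta\Big(\epsilon-\frac M{\epsilon_d}\Big).
\end{align}
{\it For every adsorbate, the chemisorption energies of the bands with these three descriptors fill exactly the interval}
\begin{equation}
B[\rho_{\min}]\le B[\rho]\le B[\rho_{\max}] . \label{eq:range}
\end{equation}
The two extremal bands do not depend on the adsorbate. The most reactive one has a partly filled level at the Fermi energy, and is an idealized form of the metallic dangling bond of Ref.~\cite{SB}.

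For the lower bound, let $e_-\le0\le e_+$ be the centres of the occupied and the empty parts of $\rho$, and let $D=e_+-e_-$. Then $e_+=\epsilon_d+nD$ and $e_-=\epsilon_d-(1-n)D$. The variance between the two parts cannot exceed the total variance, so $n(1-n)D^2\le\sigma^2$. The levels of $\rho_{\min}$ correspond to the largest allowed $D$. They therefore lie on the same sides of the Fermi level as $e_\pm$, and at least as far from it. Jensen's inequality gives
\begin{equation}
S_+(\omega)\ge\frac{1-n}{\omega+e_+},\qquad S_-(\omega)\ge\frac n{\omega+|e_-|},
\end{equation}
and the right-hand sides are at least the transforms of $\rho_{\min}$. The bound follows from Eq.~(\ref{eq:zeroT}).

For the upper bound we take $\epsilon_d<0$; in the other case the occupied and empty parts change roles. The moments $m_j=\int_{\rm occ}|\epsilon|^j\rho\,d\epsilon$ satisfy $m_1\ge|\epsilon_d|$ and $m_2\le M$. Hence $\epsilon_d^2\le m_1^2\le nm_2\le nM$, and $\rho_{\max}$ has filling $n$ when a weight $n-\epsilon_d^2/M$ of its level at zero is occupied. By the Cauchy-Schwarz inequality,
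\begin{equation}
n-\omega S_-(\omega)=\int_{\rm occ}\frac{|\epsilon|\,\rho\,d\epsilon}{\omega+|\epsilon|}
\ge\frac{m_1^2}{\omega m_1+m_2}\ge\frac{\epsilon_d^2}{\omega|\epsilon_d|+M}.
\end{equation}
We also have $S_+(\omega)\le(1-n)/\omega$. Both estimates are equalities for $\rho_{\max}$, and Eq.~(\ref{eq:zeroT}) applies again.

Finally, $\rho_{\min}$, $\rho_{\max}$ and all their mixtures have the prescribed filling, centre and width. The mixtures form the path $0\le\theta\le\pi/2$ of Section~\ref{sec:clean}, along which $B$ is continuous. Every value in Eq.~(\ref{eq:range}) is therefore attained.

\subsection{A shared orbital: the size of the interaction}\label{ssec:size}

Consider $p$ non-interacting adsorbate orbitals at the energy $\epsilon_a$, each coupled by $V$ to the same metal orbital $d$. Only their symmetric combination $a$ couples to the metal. The total chemisorption energy per spin is thus $B_p=b(pV^2)$, where $b(x)$ refers to one orbital with coupling $\sqrt x$.

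We take $T=0$ and $\alpha=-\epsilon_a\ge0$; an empty level is treated by exchanging electrons and holes. {\it For every metal,}
\begin{equation}
B_p(B_p+\alpha)\ge p\,B_1(B_1+\alpha), \label{eq:low}
\end{equation}
{\it and, provided that $V\le\alpha+B_1$,}
\begin{equation}
(B_p+\alpha)(B_p+\beta)\le pV^2,\qquad \beta=\frac{V^2}{B_1+\alpha}-B_1 . \label{eq:up}
\end{equation}
{\it Neither bound can be improved at given $\alpha$, $V$ and $B_1$.}

With $K\ge0$ as before, $-b(x)\le0$ is the lowest eigenvalue of $K+\alpha aa^\dagger+\sqrt x(a^\dagger d+d^\dagger a)$. Take any two normalized many-electron states $\Phi_0$ and $\Phi_1$ of the metal, and put $K_i=\langle\Phi_i|K|\Phi_i\rangle\ge0$ and $\gamma=|\langle\Phi_1|d|\Phi_0\rangle|^2\le1$. The variational principle in the space spanned by $a^\dagger\Phi_1$ and $\Phi_0$ gives
\begin{equation}
[b(x)+K_1]\,[b(x)+\alpha+K_0]\ge\gamma x . \label{eq:var}
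\end{equation}
The ground state lies in such a space, and for that pair of states Eq.~(\ref{eq:var}) is an equality. It follows that $b$ is non-decreasing and that $b(b+\alpha)\le x$, so $\beta\ge0$.

Equation~(\ref{eq:low}) is trivial for $B_1=0$. Otherwise we use the pair which is optimal at $x=V^2$, and obtain
\begin{equation}
p\le\frac{B_p+K_1}{B_1+K_1}\,\frac{B_p+\alpha+K_0}{B_1+\alpha+K_0}
\le\frac{B_p}{B_1}\,\frac{B_p+\alpha}{B_1+\alpha}.
\end{equation}

For Eq.~(\ref{eq:up}) we use the pair which is optimal at $x=pV^2$. Write $X=B_1+K_1$, $Y=B_1+\alpha+K_0$ and $Z=B_p-B_1\ge0$. Then $XY\ge\gamma V^2$ and $(X+Z)(Y+Z)=p\gamma V^2$, so
\begin{equation}
Z(X+Y)+Z^2\le(p-1)\gamma V^2 .
\end{equation}
If $\gamma=0$ then $Z=0$, and the bound holds. Otherwise we note that $Y\ge Y_0\equiv B_1+\alpha\ge V$, which implies
\begin{equation}
X+Y\ge\gamma\,(Y+V^2/Y)\ge\gamma\,(Y_0+V^2/Y_0).
\end{equation}
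Since also $Z^2\ge\gamma Z^2$, division by $\gamma$ gives $(Z+Y_0)(Z+V^2/Y_0)\le pV^2$. This is Eq.~(\ref{eq:up}).

Equality in Eq.~(\ref{eq:up}) holds for a single metal level at $-\beta$, which for $p=2$ is the three-level model of Ref.~\cite{SB}. Equality in Eq.~(\ref{eq:low}) is approached when a weight $B_1(B_1+\alpha)/V^2$ lies at the Fermi level and the rest is moved far away. Inserting $2B_1$ in Eq.~(\ref{eq:up}) also gives a test which needs no knowledge of the band: in the stated range of $V$, two adsorbates must repel if $B_1(B_1+\alpha)(2B_1+\alpha)>\alpha V^2$.

\subsection{A shared orbital: the sign of the interaction}\label{ssec:sign}

We now keep the band and $\epsilon_a$ fixed and vary the Fermi level $\mu$. The interaction $I(\mu)=B_{p+1}-2B_p+B_{p-1}$, with $p\ge1$ and $B_0=0$, is positive for attraction. Let $G(z)=\int\rho(\epsilon)\,d\epsilon/(z-\epsilon)$ and $F=1/G$. We call the band {\it regular} if $\re F(E+i0)$ is non-decreasing and $F(z)/z\to1$ at infinity in the closed upper half-plane. For such a band the function
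\begin{equation}
\chi(E)=\frac{pV^2}{E-\epsilon_a}-\re F(E+i0)
\end{equation}
decreases from $+\infty$ to $-\infty$ on each side of $\epsilon_a$. It therefore changes sign at $\epsilon_a$ and at two further energies $E_-<\epsilon_a<E_+$.

{\it For a regular band at $T=0$, the interaction changes sign exactly twice as $\mu$ increases, from attraction to repulsion and back. The repulsion is strongest at $\mu=\epsilon_a$, and the attraction peaks at $\mu=E_\pm$.} The moment theorems \cite{Moments} only give two as a lower bound on the number of sign changes.

The phase-shift formula \cite{Newns,ES} reads
\begin{equation}
b(x)=-\frac1\pi\int_{-\infty}^\mu\im\ln\Big[1-\frac x{w(E+i0)}\Big]dE,
\qquad w(z)=(z-\epsilon_a)F(z).
\end{equation}
Both factors of $w$ lie in the upper half-plane when $z$ does. Thus $w$ is never positive real there, and the logarithm takes its principal value. With $U=w-pV^2$ we obtain
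\begin{equation}
I(\mu)=\int_{-\infty}^\mu j(E)\,dE,\qquad
j(E)=-\frac1\pi\im\ln\Big(1-\frac{V^4}{U^2}\Big).
\end{equation}
This logarithm is also the principal one. Indeed, it and the sum of the three original logarithms are analytic for $\im U\ne0$, and both vanish as $U\to\infty$.

It follows that $j$ has the sign of $-\re U\,\im U$. Where $\im F>0$, the sign of $\im U$ is that of $E-\epsilon_a$. Where $\im F=0$, $j$ vanishes unless $|U|<V^2$. In that case $w>0$, so $F$ has the sign of $E-\epsilon_a$, and so does $\im U$ just above the real axis. Since $\re U=-(E-\epsilon_a)\chi$, we conclude that $j\chi\ge0$ almost everywhere. The signs of $j$ on the four intervals separated by $E_-$, $\epsilon_a$ and $E_+$ are therefore $+,-,+,-$.

The logarithm is analytic in the upper half-plane and decays as $z^{-4}$. Closing the contour gives $\int E^lj\,dE=0$ for $l=0,1,2$. Hence $j$ has at least three sign changes, and it cannot vanish throughout any of the four intervals. Thus $I$ rises from zero to a positive value at $E_-$, falls until $\epsilon_a$, rises to a positive value at $E_+$, and returns to zero. Finally $\int I\,d\mu=-\int Ej\,dE=0$, so $I(\epsilon_a)<0$. This proves the statement.

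The standard model bands are all regular. For a sharp level and for a Lorentzian, $\re F=E-\epsilon_d$. For Eq.~(\ref{eq:atom}), which includes the semi-ellipse, $\re F$ is continuous, has slope $1-y/2$ inside the band and increases outside it.

For the Gaussian we use the fact that this distribution is freely infinitely divisible \cite{BBLS}. This means \cite{BV} that $F(z)+\phi(F(z))=z$, where $\phi$ is analytic in the upper half-plane and $\im\phi\le0$. The Schwarz-Pick lemma gives $|d\phi/dF|\le|\im\phi|/\im F=1-\im z/\im F<1$. Hence $dF/dz=1/(1+d\phi/dF)$ has a positive real part, as required.

\section{Consequences for the rhodium-oxygen bond}\label{sec:Rh}

The O-$2p$ resonances reported in Ref.~\cite{SB} at one monolayer lie at $-6.8$, $-5.2$ and $0.8$ eV. They correspond to $\alpha=5.2$ eV, $\epsilon_d=-0.8$ eV and $V^2=4.8$ eV$^2$. We use these parameters and, as in that work, treat each bond as an independent channel.

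For a sharp metal level one finds $B_1=0.105$ eV and $B_2=0.80$ eV, which reproduces the published attraction of about 0.6 eV. Since $V<\alpha$, both Eq.~(\ref{eq:low}) and Eq.~(\ref{eq:up}) apply. Every band with the same $B_1$ therefore satisfies, to two decimals,
\begin{equation}
-0.01~{\rm eV}\le B_2-2B_1\le0.59~{\rm eV}.
\end{equation}
The published value is the upper end of this range. The compensating $sp$ repulsion, which Ref.~\cite{SB} infers from that value, is accordingly an upper estimate too.

The missing-row reconstruction was attributed to the bond with a second-layer atom, whose coordination falls from 11 to 9. We apply Eq.~(\ref{eq:gain}) with $s=\sqrt{9/11}$. At $s=0$ the whole band lies at the Fermi level, so $B(0)[B(0)+\alpha]=V^2$ and $B(0)=0.80$ eV per spin. For any band shape, the gain for both spins is then at most $2(1-s)B(0)\approx0.15$ eV.

This should be compared with Table III of Ref.~\cite{SB}. Adding the cost of deforming the substrate to the chemisorption energy gives a bond energy of $2.75+0.19$ eV on the reconstructed surface, and $2.23+0.11$ eV on the unreconstructed one. The difference is 0.60 eV. Uniform narrowing of the band on that one bond thus has the right sign, but accounts for at most about a quarter of the gain. The same table shows that the bond shortens from 2.05 to 2.00 \AA, and the resulting increase in $V$ is one possible source of the remainder.

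To illustrate Eq.~(\ref{eq:range}) we take $\epsilon_d=-0.8$ eV, the bulk filling $n=0.8$ and an assumed width $\sigma=1.6$ eV. The extreme energies per spin, in eV, are the positive roots of
\begin{equation}
B+7.6=\frac{0.96}B+\frac{3.84}{B+4}\qquad\text{and}\qquad
B+5.2=\frac{3.84}B+\frac{0.96}{B+4},
\end{equation}
namely 0.14 and 0.68. With both spins included, the filling, centre and width leave about 1 eV per bond undetermined. A correlation based on these descriptors can only be more accurate than this for a restricted family of band shapes.

\section{Conclusions}\label{sec:concl}

We have shown that the reactivity function of the clean surface decides exactly when one site binds all adsorbates at least as strongly as another. This establishes the coordination rule for correlated adsorbates at every filling, and gives the exact limits of any prediction based on the filling, centre and width of the band. For adsorbates which share a metal orbital, the three-level model gives the strongest attraction compatible with the single-adsorbate energy when $V\le\alpha+B_1$. Its crossover from repulsion to attraction persists for all regular bands.

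The clean metal has been described by independent electrons, and the shared-orbital results assume the same of the adsorbates. Changes of bond length enter only through the coupling matrix elements. Both $R(E)$ and $S_\pm(\omega)$ are simple integrals of the PDOS, so the comparison rule can be tested against existing first-principles data.

\appendix
\section{Infinite metals and zero temperature}

The matrices $C_\theta$ and $\int\tau_\theta\,dE$ in Eq.~(\ref{eq:main}) are averages of anticommutators of $d_i$ and $J_i$. They are bounded by constants which depend on $W$, but not on the metal or the temperature.

At fixed $T>0$ the kernel $\kappa(E,\epsilon)$ is the average of $-df/d\epsilon$ between $E$ and $\epsilon$, so it is bounded and has bounded derivatives. If the PDOS of a sequence of finite metals converges weakly, then $n$ converges and $R(E)$ converges uniformly in $E$. By Eq.~(\ref{eq:main}), $B$ converges to a value which depends only on the limiting PDOS. If two such limits satisfy $R'\ge R$, the right-hand side of Eq.~(\ref{eq:main}) is bounded below by a quantity which tends to zero. The remainder in Eq.~(\ref{eq:weak}) is also uniform in the size. Both directions of the comparison rule therefore hold for infinite metals.

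To obtain Eq.~(\ref{eq:zeroT}), we first take finite metals with no level at zero. For fixed $\epsilon>0$, the difference $\kappa(E,\epsilon)-f(E)/(\epsilon+|E|)$ tends to zero uniformly in $E$ as $T\to0$. For $E\le0$ it equals $-f(\epsilon)/(\epsilon+|E|)$. For $0<E<\epsilon/2$ it equals
\begin{equation}
\frac{2Ef(E)}{\epsilon^2-E^2}-\frac{f(\epsilon)}{\epsilon-E},
\end{equation}
where $Ef(E)\le T$. For $E\ge\epsilon/2$ both terms of the difference are exponentially small. Negative $\epsilon$ are covered by $\kappa(-E,-\epsilon)=\kappa(E,\epsilon)$. Hence, uniformly in $E$,
\begin{equation}
R(E)=f(E)\,S_+(|E|)+[1-f(E)]\,S_-(|E|)+o(1).
\end{equation}
The hypothesis of Eq.~(\ref{eq:zeroT}), taken at large $\omega$, forces equal occupied weights, so $n'-n\to0$. Equation~(\ref{eq:main}) then gives $B'\ge B$ at $T=0$.

If there are levels at zero, we split them according to the chosen occupations. In both metals we then move all empty levels up, and all occupied levels down, by $\eta>0$. This replaces $\omega$ by $\omega+\eta$ and preserves the hypothesis, and the ground-state energies are continuous as $\eta\to0$.

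The zero-temperature bounds of Sections~\ref{ssec:narrow}, \ref{ssec:range} and \ref{ssec:size} are thus proved for finite metals of arbitrary size. They do not involve the size, and so they carry over to any thermodynamic limit in which the quantities that enter them converge.

\end{document}
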